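\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cl}[1]{\left\lceil #1 \right\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The exact threshold for monochromatic Hamiltonian Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For integers $n>r\ge3$, let $\chi(n,r)$ be the least number of colours in an edge-colouring of the
complete $r$-uniform hypergraph on $n$ vertices with no monochromatic Hamiltonian Berge cycle.
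Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp conjectured that $\chi(n,r)=r$ for large $n$. Omidi
proved this for $n$ exponentially large in $r$ and asked for the true threshold. We show that the
threshold is $2r-1$ for every $r\ge3$, and we also determine $\chi(n,r)$ for $r<n\le2r-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Paths and cycles have been a testing ground for exact Ramsey theory since the theorem of Gerencs\'er
and Gy\'arf\'as~\cite{GG67}. In a graph, two colours already suffice to keep every monochromatic
cycle far from spanning. Long cycles return when the requirement on their edges is relaxed. One
relaxation allows all colours but one; it was studied for paths by Buci\'c and Khamseh~\cite{BK} and
for cycles by Khamseh and Safareh~\cite{KS}. Another passes to hypergraphs and uses the cycles of
Berge. Ramsey numbers of Berge cycles have been investigated for three
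colours~\cite{GS11,MS}, for many colours~\cite{DMST} and against cliques~\cite{NV}, and for general
Berge hypergraphs we refer to~\cite{AG,GMOV}. Degree conditions for spanning Berge cycles go back to
Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. Sharp conditions of Dirac type are due to
Kostochka, Luo and McCourt~\cite{KLM}, and of P\'osa type to Salia~\cite{Sal}.

The problem considered here comes from Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp~\cite{GLSS}. They
conjectured that, for fixed $r$ and large $n$, every colouring of the complete $r$-uniform hypergraph
$K_n^r$ with $r-1$ colours has a monochromatic Hamiltonian Berge cycle, and they proved this for
$r=3$ and $n\ge5$. Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi found a monochromatic Berge cycle missing
at most $10$ vertices for $r=4$ and large $n$~\cite{GSSa}, and one missing $o(n)$ vertices for every
$r$~\cite{GSSb}. Maherani and Omidi~\cite{MO} settled the case $r=4$ for $n\ge85$. A version for
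$t$-tight Berge cycles was proposed by Dorbec, Gravier and S\'ark\"ozy~\cite{DGS}.

A \emph{Berge cycle} of length $\ell$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct
edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices modulo $\ell$. It is \emph{Hamiltonian}
if $v_1,\dots,v_\ell$ are all the vertices. Let $p(r)$ be the least integer such that, for every
$n\ge p(r)$, every colouring of $K_n^r$ with $r-1$ colours has a monochromatic Hamiltonian Berge
cycle. Omidi~\cite[Theorem~1.2]{Omi} proved the conjecture in the form
\begin{equation}\label{eq:omidi}
  p(r)\le6r\binom{4r}{r-1}+1\qquad(r\ge4).
\end{equation}
He conjectured that this bound is far from the truth, at least for small $r$, and raised the
following problem~\cite[Section~1]{Omi}.

\begin{quote}
``Determining $p(r)$ seems to be an interesting problem [\dots]. At present, we do not know much
about $p(r)$.''
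\end{quote}

We solve this problem for every $r\ge3$, as part of a result covering any number of colours and
vertices. For $n>r$, let $\chi(n,r)$ be the least number of colours in a colouring of $K_n^r$ without
a monochromatic Hamiltonian Berge cycle, and put
\[
  \chi_q(n,r):=q+\cl{\frac{\binom{n-q}{r-q}-q}{n-1}}\qquad(0\le q\le r-1).
\]

\begin{theorem}\label{thm:main}
For all integers $n>r\ge3$,
\[
  \chi(n,r)=
  \begin{cases}
    r & \text{if } n\ge2r-1,\\[1ex]
    \displaystyle\min_{0\le q\le r-1}\chi_q(n,r)\le r-1 & \text{if } n\le2r-2.
  \end{cases}
\]
In particular, $p(r)=2r-1$.
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{prop:colouring}. The lower bounds are
Proposition~\ref{prop:small} for $n\le2r-1$ and Theorem~\ref{thm:large} for $n\ge2r$.
\end{proof}

For example, $p(4)=7$ and $p(5)=9$, where the earlier upper bounds were $85$ and $145351$. The proof
does not use~\eqref{eq:omidi}, so it also gives a new proof of the conjecture of~\cite{GLSS}. It
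shows moreover that exactly $n-2r+1$ arbitrary edges can be left uncoloured without losing the cycle.

Like Khamseh and Safareh~\cite{KS}, we close the structures belonging to
several colours at the same time. We then use the Bondy--Chv\'atal switch~\cite{BC76} to describe each closed
structure, and set these descriptions against an exact count. Maximal non-Hamiltonian graphs and
small vertex sets that avoid many colours also appear in~\cite{Omi}, where a colour is represented by
the pairs lying in at least $r-1$ of its edges. That representation cannot see the single edges which
decide the threshold, so we close the hypergraphs themselves. Section~\ref{sec:small} describes closed
hypergraphs and settles $n\le2r-1$, and Section~\ref{sec:large} deals with $n\ge2r$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[c]:=\{1,\dots,c\}$, and $\binom xy=0$ for $0\le x<y$. An \emph{$r$-graph} on a set $V$ of
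$n$ vertices is a family of $r$-subsets of $V$, its edges. The \emph{degree} of a vertex is the number
of edges containing it. The \emph{link} of $x$ in $\cH$ is the $(r-1)$-graph
$\{e\setminus\{x\}:x\in e\in\cH\}$ on $V\setminus\{x\}$.

\emph{Paths and cycles.} All paths and cycles are meant in the sense of Berge. A \emph{Hamiltonian
path} is a sequence $v_1e_1v_2\cdots e_{n-1}v_n$ of all the vertices and of distinct edges with
$v_i,v_{i+1}\in e_i$. It \emph{uses} the edges $e_i$, and the \emph{ends} of $e_i$ on it are $v_i$ and
$v_{i+1}$. An $r$-graph is \emph{Hamiltonian} if it has a Hamiltonian cycle. Such an $r$-graph has at
least $n$ edges and minimum degree at least $2$. For $n>r$ the $n$ intervals of length $r$ in a cyclic
order of $V$ show that $K_n^r$ is Hamiltonian.

\emph{Closures.} An $r$-graph is \emph{closed} if it is not Hamiltonian but adding any missing $r$-set
makes it Hamiltonian. Every non-Hamiltonian $r$-graph lies in a closed one, which we call a
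\emph{closure} of it. For $n>r$ a closed $r$-graph is not complete, and hence has a Hamiltonian path.
Closures need not be unique, and closures of different colour classes may share edges. This is
harmless, as we only count the $r$-sets that lie in none of them.

\subsection{Cited results}

\begin{theorem}[Bondy--Chv\'atal~\cite{BC76}]\label{thm:bc}
Let $u,v$ be non-adjacent vertices of a graph $G$ on $n\ge3$ vertices with
$\deg(u)+\deg(v)\ge n$. If $G+uv$ is Hamiltonian, then so is $G$.
\end{theorem}

\begin{corollary}[Ore~\cite{Ore61}]\label{cor:ore}
A non-Hamiltonian graph on $n\ge3$ vertices has at least $n-2$ non-edges.
\end{corollary}

\begin{proof}
Take non-adjacent vertices $u,v$ of a closure. By Theorem~\ref{thm:bc} their degrees sum to at most
$n-1$, so at least $2(n-1)-(n-1)-1$ non-edges contain $u$ or $v$.
\end{proof}

\section{Colourings and small orders}\label{sec:small}

In a closed graph, non-adjacent vertices have degree sum at most $n-1$. Part~(i) of the next lemma
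is the corresponding inequality for hypergraphs. The rotations in the proof are those of
P\'osa~\cite{Pos76}. Their versions for Berge paths, including the exchange of the first edge in
Step~3, are used in~\cite{KLM,Sal}.

\begin{lemma}\label{lem:kernel}
Let $n>r\ge3$ and let $\cH$ be a closed $r$-graph with at least $n$ edges. There is a set
$A\subseteq V$ of size $a$ with $1\le a\le n-r$, and for each $w\in A$ there are a set $\cE_w$ of
edges containing $w$ and a set $Z_w\subseteq V\setminus\{w\}$, with the following properties.
\begin{enumerate}
\item[(i)] Every edge of $\cE_w$ lies in $Z_w\cup\{w\}$, and $|Z_w|\le\min\{a,n-1-a\}$.
\item[(ii)] At most $a$ edges contain $w$ and are not in $\cE_w$. All but at most one of these contain
  a second vertex of $A$.
\item[(iii)] If $a\le r-1$, then $\cE_w=\emptyset$. If $a\ge r-1$, then $|\cE_w|\le\binom a{r-1}-1$.
\item[(iv)] At most $2a-1$ edges meet $A$ and belong to no $\cE_w$.
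\end{enumerate}
We call $A$ a \emph{kernel} of $\cH$.
\end{lemma}

\begin{proof}
Let $Q=v_1e_1\cdots e_{n-1}v_n$ be a Hamiltonian path, and let $g$ be an edge that contains $v_1$ and
$v_{i+1}$ and is either $e_i$ or not used by $Q$. The \emph{rotation at $i$} with $g$ is the
Hamiltonian path
\[
  v_i\,e_{i-1}\cdots e_1\,v_1\,g\,v_{i+1}\,e_{i+1}\cdots e_{n-1}\,v_n .
\]
For $i=1$ it only replaces $e_1$ by $g$. A path $Q'$ is \emph{derived} from $Q$ if it arises by one
rotation, or by two rotations of which the first is at $1$. Then $Q'$ has last vertex $v_n$, and:
\begin{itemize}
\item[(D1)] every edge used by $Q'$ but not by $Q$ contains the first vertex of $Q$;
\item[(D2)] if an edge is used by both paths with different ends, then one of its ends on $Q$ is the
  first vertex of $Q$ or of $Q'$.
\end{itemize}

\emph{Step 1: the set $A$.} For a Hamiltonian path with last vertex $v$, count the vertices other
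than $v$ that lie in an unused edge containing $v$. Choose a path $P$ for which this number,
$\sigma$, is largest, and let $u$ and $v$ be its first and last vertices. Start with $A=\{u\}$ and
$P_u:=P$. As long as a path derived from some $P_w$, $w\in A$, has a first vertex $w'\notin A$, add
$w'$ to $A$ and call that path $P_{w'}$. At the end, every path derived from a $P_w$ starts in $A$.
Let $\cE_w$ be the set of edges that contain $w$ and are not used by $P_w$, and let $Z_w$ be the set
of vertices other than $w$ in these edges.

\emph{Step 2: the size of $A$.} No edge of $\cE_w$ contains $v$, since it would close $P_w$ to a
Hamiltonian cycle. By (D1), an edge that contains $v$ and is not used by $P$ is therefore used by no
$P_w$, and so it contains no vertex of $A$. As $v\notin A$, this gives $a\le n-1-\sigma$. Reversing
$P_w$ and using the choice of $P$, we get
\[
  |Z_w|\le\sigma\le n-1-a .
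\]
If $\sigma>0$, then $\sigma\ge r-1$ and $a\le n-r$. If $\sigma=0$, then every $\cE_w$ is empty, so by
(D1) all the paths $P_w$ use the same $n-1$ edges. Any further edge of $\cH$ misses $A$, and again
$a\le n-r$.

\emph{Step 3: parts (i)--(iii).} Write $P_w=v_1e_1\cdots e_{n-1}v_n$ and
$A^+:=\{v_{i+1}:v_i\in A\}$. Then $|A^+|=a$ and $v_2\in A^+$. Rotating with the edges of $\cE_w$ shows
that $Z_w\subseteq A^+$, which completes (i). Rotating with $e_i$ shows that
\begin{equation}\label{eq:used}
  w\in e_i\quad\Longrightarrow\quad v_i\in A ,
\end{equation}
which gives (ii), the possible exception being $e_1$.

By (i), $|\cE_w|\le\binom a{r-1}$. Suppose that $a\ge r-1$ and equality holds. Then $\cE_w$ consists
of all $r$-subsets of $A^+\cup\{w\}$ containing $w$, so some $g\in\cE_w$ contains $v_2$. After the
rotation at $1$ with $g$, the edge $e_1$ is unused. Rotating with $e_1$ now shows that
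$e_1\subseteq A^+\cup\{w\}$. Hence $e_1\in\cE_w$, although $P_w$ uses $e_1$. This contradiction
proves~(iii).

\emph{Step 4: part (iv).} Let $e$ contain $w\in A$ and belong to none of the sets $\cE_{w'}$. Consider
the chain of paths from Step~1 that leads from $P$ to $P_w$. The edge $e$ is used by $P_w$, and hence,
by (D1), by every path of the chain. If its ends change along the chain, then (D2), applied at the
first change, shows that one of its ends on $P$ lies in $A$. If they never change,
then~\eqref{eq:used} shows the same. At most $2a-1$ edges of $P$ have an end in $A$, because $u$ is an
end of only one.
\end{proof}

\subsection{Colourings}

The construction below is the familiar colouring by the first missed vertex, with one extra edge
added to each class.

\begin{proposition}\label{prop:colouring}
Let $n>r\ge3$. Then $\chi(n,r)\le\chi_q(n,r)$ for $0\le q\le r-1$. In particular $\chi(n,r)\le r$,
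and $\chi(n,r)\le r-1$ if $n\le2r-2$.
\end{proposition}

\begin{proof}
Fix vertices $x_1,\dots,x_q$. Give an edge that misses one of them the least colour $j$ for which it
misses $x_j$. There remain $\binom{n-q}{r-q}$ edges. Give $q$ of them, or all of them if there are
fewer, distinct colours from $[q]$. Split the rest into new colour classes with at most $n-1$ edges
each. For $j\in[q]$ the vertex $x_j$ has degree at most $1$ in colour $j$, and the new classes have
too few edges, so no class is Hamiltonian. As $q<n-1$, the ceiling in $\chi_q(n,r)$ is non-negative
and counts the new classes. Finally $\chi_{r-1}(n,r)=r-1+\cl{(n-2r+2)/(n-1)}$.
\end{proof}

\subsection{Small orders}

\begin{lemma}\label{lem:hit}
Let $k\ge1$ and $n\ge q+k+1$, and let $A_1,\dots,A_q\subseteq V$ have sizes $a_1,\dots,a_q\in[k]$. At
least $\binom{n-q}k+2\sum_j(a_j-1)$ of the $k$-subsets of $V$ contain none of the $A_j$.
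\end{lemma}

\begin{proof}
We use induction on $q$; the case $q=0$ is clear. Let $A_1$ be a smallest set, let $x\in A_1$, and
let $A_1,\dots,A_\mu$ be the sets containing $x$. By induction, the number of suitable $k$-sets
without $x$ is at least $\binom{n-q+\mu-1}k+2\sum_{j>\mu}(a_j-1)$. Moreover
\[
  \binom{n-q+\mu-1}k\ge\binom{n-q}k+(\mu-1)\binom{n-q}{k-1},\qquad
  \binom{n-q}{k-1}\ge\binom{k+1}2\ge2(k-1).
\]
This accounts for all terms except $2(a_1-1)$, so it remains to find that many suitable sets
containing $x$.

We may assume $a_1\ge2$. Choose $y_j\in A_j\setminus\{x\}$ for $2\le j\le q$, and a set $W$ of $k+1$
vertices different from $x$ and from all $y_j$. Consider the $k$-sets obtained from $W\cup\{x\}$ by
deleting two vertices of $W$. None contains an $A_j$ with $j\ge2$. If $A_1\not\subseteq W\cup\{x\}$,
all $\binom{k+1}2\ge2(a_1-1)$ of them are suitable. Otherwise we delete one vertex inside $A_1$ and one
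outside it, which can be done in $(a_1-1)(k+2-a_1)\ge2(a_1-1)$ ways.
\end{proof}

\begin{proposition}\label{prop:small}
If $3\le r<n\le2r-1$, then $\chi(n,r)=\min_q\chi_q(n,r)$. For $n=2r-1$ this minimum equals $r$.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
$n-r$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$r=3$ & 2 & 3 & 3 & 3 & 3 & 3\\
$r=4$ & 2 & 3 & 4 & 4 & 4 & 4\\
$r=5$ & 2 & 4 & 4 & 5 & 5 & 5\\
$r=6$ & 2 & 4 & 5 & 5 & 6 & 6\\
$r=7$ & 2 & 5 & 6 & 6 & 6 & 7\\
\bottomrule
\end{tabular}
\caption{The values of $\chi(n,r)$ given by Theorem~\ref{thm:main} for small $r$.}
\end{table}

\begin{proof}
Take a colouring with $c$ colours and no Hamiltonian class, and suppose that exactly $q$ classes have
at least $n$ edges. If $q\ge r$, then $c\ge r\ge\chi_{r-1}(n,r)$. So let $q\le r-1$, and take kernels
$A_1,\dots,A_q$ of closures of these $q$ classes. Their sizes satisfy $a_j\le n-r\le r-1$. By
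Lemma~\ref{lem:kernel}(iii) and~(iv), at most $2a_j-1$ edges of the $j$th class meet $A_j$.

An $r$-set meets $A_j$ exactly when its complement does not contain $A_j$. Counting the $r$-sets that
meet all the kernels, by Lemma~\ref{lem:hit} with $k=n-r$, gives
\[
  \binom{n-q}{r-q}+2\sum_j(a_j-1)\le\sum_j(2a_j-1)+(c-q)(n-1).
\]
Thus $\binom{n-q}{r-q}\le q+(c-q)(n-1)$, that is, $c\ge\chi_q(n,r)$. With
Proposition~\ref{prop:colouring} this proves the first assertion.

Now let $n=2r-1$, and put $s:=r-1$ and $t:=s-q$. The inequality $\chi_q(n,r)\ge r$ says that
$\binom{s+t+1}{t+1}>s-t+2st$. It holds for $t=0$, and for $t=1$ because $s^2-3s+4>0$. When $t\ge1$
increases by one, the left side grows by $\binom{s+t+1}{s-1}\ge\binom{s+2}3\ge2s$ and the right side
by $2s-1$.
\end{proof}

\section{Hypergraphs of order at least $2r$}\label{sec:large}

In this section $c\ge1$, $r:=c+1$ and $n\ge2r$. We put
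\[
  h:=\fl{\frac{n-1}2},\qquad b:=n-1-h,\qquad m:=h-c+1,\qquad d:=n-c=b+m .
\]
Then $m\ge1$ and $n\le2b+1$, and according to the parity of $n$,
\begin{equation}\label{eq:parity}
  b=m+c,\qquad\text{or}\qquad b=m+c-1\ \text{ and }\ m\ge2 .
\end{equation}

\begin{theorem}\label{thm:large}
If $\cH_1,\dots,\cH_c$ are non-Hamiltonian $r$-graphs on $V$, then at least $n-2c$ of the $r$-subsets
of $V$ belong to none of them.
\end{theorem}

The construction in Proposition~\ref{prop:colouring} with $q=c$ shows that the bound is attained. We
prove it by induction on $c$. A vertex of degree at most $1$ in some $\cH_j$ lets us pass to its link.
If there is no such vertex, we close all the $\cH_j$, and count the $r$-sets that meet every kernel.

\emph{Conventions.} The indices $j\in[c]$ are called \emph{colours}. An $r$-set is \emph{uncovered}
if it lies in no $\cH_j$, and $U$ is the number of uncovered sets. Our aim is $U\ge n-2c=d-c$. An
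$r$-graph is \emph{thin} if it has at most $2(n-r)=2(d-1)$ edges, and \emph{deficient} if it is thin
or non-Hamiltonian. An $r$-graph that is not thin has more than $n$ edges. For the sake of the
induction we prove Theorem~\ref{thm:large} for deficient $r$-graphs.

\subsection{Links and the normal form}

\begin{lemma}\label{lem:link}
If $r\ge3$, then every link of a deficient $r$-graph $\cH$ is deficient.
\end{lemma}

\begin{proof}
Passing to a link does not change $n-r$, so links of thin $r$-graphs are thin. Let $\cH$ be not thin,
and suppose that the link of $x$ is Hamiltonian. Then there is a cycle
$v_1e_1\cdots v_{n-1}e_{n-1}v_1$ of $\cH$ through $V\setminus\{x\}$ whose edges all contain $x$. Take
another edge $e$ of $\cH$, and $v_i,v_j\in e$ with $i<j$. With indices modulo $n-1$,
\[
  v_i\,e\,v_j\,e_{j-1}\cdots v_{i+1}\,e_i\,x\,e_j\,v_{j+1}\,e_{j+1}\cdots v_i
\]
is a Hamiltonian cycle of $\cH$, a contradiction.
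\end{proof}

\begin{definition}[normal form]\label{def:normal}
In Subsections~\ref{sub:structure}--\ref{sub:arith} we assume that $c\ge2$, that every $\cH_j$ has
minimum degree at least $2$, and that every $\cH_j$ is thin or closed. If $\cH_j$ is not thin, we fix
a kernel $A_j$, with sets $\cE^j_w$ and $Z^j_w$ as in Lemma~\ref{lem:kernel}, and put
\[
  a_j:=|A_j|,\qquad z_j:=\min\{a_j,n-1-a_j\},\qquad m_j:=\max\{0,z_j-c+1\}.
\]
Call the thin colours \emph{settled}, and start with $X=\emptyset$. While the kernels of two unsettled
colours share a vertex $x$, add $x$ to $X$ and declare settled all unsettled colours whose kernels
contain $x$. Let $J$ be the set of colours that are unsettled at the end, and let $f:=r-|X|-|J|$.
\end{definition}

The kernels $A_j$, $j\in J$, are disjoint from each other and from $X$. Thus $f$ is the number of
places left in an $r$-set that contains $X$ and one vertex from each of them. If $t$ colours are thin
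and the vertices of $X$ settle $\mu_1,\mu_2,\dots\ge2$ colours, then
\begin{equation}\label{eq:settled}
  f-1=t+\sum_i(\mu_i-1),\qquad\text{and so}\qquad 2t+\sum_i\mu_i\le2(f-1).
\end{equation}

\subsection{Bounds for the colour classes}\label{sub:structure}

For $k\ge1$ put $\gamma_k:=b+\binom{m+k-1}k$.

\begin{lemma}\label{lem:bounds}
Let $\cH_j$ be not thin.
\begin{enumerate}
\item[(a)] We have $a_j\ge2$, $m_j\le m$ and $a_j\le b+(m-m_j)$.
\item[(b)] Let $T$ be a set of $r-k$ vertices, $k\ge1$, and let $w\in T\cap A_j$. At most
  $\binom{m_j+k-1}k$ edges of $\cE^j_w$ contain $T$, and at most
  $a_j+\binom{m_j+k-1}k\le\gamma_k$ edges of $\cH_j$ contain $T$.
\item[(c)] If $c\ge3$, then $m_j\le a_j-2$, and $\sum_{i\in J}m_i\le2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a_j=1$, Lemma~\ref{lem:kernel}(ii) and~(iii) give a vertex of degree at most $1$. From
$z_j\le h$ we get $m_j\le m$. The last inequality follows from $a_j+z_j\le n-1=b+h$ if $m_j>0$, and
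from $a_j\le n-r=b+m-1$ if $m_j=0$.

(b) An edge of $\cE^j_w$ containing $T$ lies in $Z^j_w\cup\{w\}$, so its other $k$ vertices come from
a set of size at most $z_j+1-(r-k)\le m_j+k-1$. Lemma~\ref{lem:kernel}(ii) adds at most $a_j$ edges.
The comparison with $\gamma_k$ follows from (a), since $\binom{x+k-1}k$ grows by at least $1$ when the
integer $x\ge0$ grows by $1$.

(c) The first inequality holds as $z_j\le a_j$ and $a_j\ge2$. The second follows from (a) if at most
two of the $m_i$ are positive. Otherwise, as the kernels are disjoint,
\[
  \sum_{i\in J}m_i\le n-3(c-1)\le2h+2-3(c-1)=2m+3-c\le2m . \qedhere
\]
\end{proof}

\subsection{Disjoint kernels}

By~\eqref{eq:settled}, $f=1$ means that no colour is thin and the kernels are pairwise disjoint. In
this subsection we number the colours so that $a_1\le\dots\le a_c$.

\begin{proposition}\label{prop:f1}
If $f=1$ and $c\ge3$, then $U\ge n-2c$.
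\end{proposition}

\begin{proof}
Consider the tuples $(x_1,\dots,x_c,y)$ of distinct vertices with $x_j\in A_j$. Each $r$-set comes
from at most two of them. Let $G$ be the number of tuples that form an uncovered set, so that
$2U\ge G$. Put $s:=\sum_ja_j\le n$ and $D:=d-\sum_jm_j$.

Fix $x_1,\dots,x_c$. By Lemma~\ref{lem:bounds}(b), at least $D$ of the $d$ choices of $y$ give a set
that lies in no $\cE^j_{x_j}$. Next fix $j$ and $w\in A_j$, and let $e\in\cH_j\setminus\cE^j_w$
contain $w$. Then $e$ comes from at most two tuples with $x_j=w$, and from at most one if it contains a
second vertex of $A_j$. By Lemma~\ref{lem:kernel}(ii), these edges account for at most $a_j+1$ tuples
with $x_j=w$. Hence
\[
  G\ge D\prod_ja_j-\sum_ja_j(a_j+1)\ge D\prod_ja_j-(a_c+1)s .
\]

Let $\eta:=\sum_{j<c}(a_j-2)$. By Lemma~\ref{lem:bounds}(a) and~(c), we have $D\ge d-(s-2c)\ge c$ and
$D+\eta\ge d-m_c\ge b$. As $c\ge3$, also $\prod_{j<c}a_j\ge4+2\eta$. Therefore
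\[
  D\prod_{j<c}a_j\ge4(D+\eta)\ge4b\ge2(n-1),\qquad\text{and so}\qquad G\ge2(n-1)a_c-(a_c+1)s .
\]
If $a_c\ge3$, then $G\ge a_c(n-2)-n\ge2n-6$. If $a_c=2$, then $s=2c$ and $G\ge4n-4-6c$. In both cases
$G\ge2(n-2c)$.
\end{proof}

\begin{proposition}\label{prop:f1two}
If $f=1$ and $c=2$, then $U\ge n-4$.
\end{proposition}

\begin{proof}
Write $\alpha:=a_1$ and $\beta:=a_2$, so that $2\le\alpha\le\beta\le n-3$. Let $\cF$ be the family of
triples meeting both kernels, and let $N_j:=|\cF\cap\cH_j|$. Then $U\ge|\cF|-N_1-N_2$, and by
Lemma~\ref{lem:kernel}(iv),
\[
  2|\cF|=\alpha\beta(2n-\alpha-\beta-2),\qquad N_j\le2a_j-1+\sum_{w\in A_j}|\cF\cap\cE^j_w| .
\]

\emph{Case 1: $\alpha+\beta=n$.} Here $\alpha\ge3$, $z_1\le\beta-1$ and $z_2\le\alpha-1$. Hence
\[
  2U\ge\alpha\beta(n-2)-\alpha(\beta-1)(\beta-2)-\beta(\alpha-1)(\alpha-2)-4n+4=4\alpha\beta-6n+4 .
\]
As $\alpha\beta\ge3(n-3)$ and $n\ge6$, this is at least $6n-32\ge2n-8$.

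In the other two cases we use Lemma~\ref{lem:kernel}(iii), which gives
$N_1\le\alpha\binom\alpha2+\alpha-1$.

\emph{Case 2: $\alpha+\beta<n$ and $\alpha=\beta$.} The same bound holds for $N_2$, so
$U\ge\alpha^2(n-2\alpha)-2\alpha+2$ and
\[
  U-(n-4)\ge(\alpha^2-1)(n-2\alpha)-4\alpha+6\ge\alpha^2-4\alpha+5>0 .
\]

\emph{Case 3: $\alpha+\beta<n$ and $\alpha<\beta$.} Now $z:=z_2\ge\alpha$. For $w\in A_2$, at most
$\binom z2-\binom{z-\alpha}2=\alpha(2z-\alpha-1)/2$ pairs inside $Z^2_w$ meet $A_1$. With
$\Lambda:=2n-\beta-2z-1$ we obtain
\[
  2U\ge\alpha\beta\Lambda-\alpha^3+\alpha^2-2\alpha-4\beta+4 .
\]
From $z\le\beta$ we get $2n\le\Lambda+3\beta+1$, and from $z\le n-1-\beta$ we get $\Lambda\ge\beta+1$.
Thus
\begin{align*}
  2U-(2n-8)&\ge(\alpha\beta-1)(\beta+1)-\alpha^3+\alpha^2-2\alpha-7\beta+11\\
  &=\beta(\alpha\beta+\alpha-8)-\alpha^3+\alpha^2-2\alpha+10 .
\end{align*}
Since $\beta\ge\alpha+1$, the bracket is at least $\alpha^2+2\alpha-8\ge0$. So the last expression is
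at least its value at $\beta=\alpha+1$, which is $4\alpha^2-8\alpha+2>0$.
\end{proof}

\subsection{The count}

We turn to $f\ge2$. Each of the following bounds comes from counting an explicit family of $r$-sets.

\begin{proposition}\label{prop:twocol}
If $c=2$ and $J=\emptyset$, then $U\ge n-4$.
\end{proposition}

\begin{proof}
If both colours are thin, then $U\ge\binom n3-4(n-3)\ge n-4$. Otherwise the two kernels share a
vertex, and counting the triples through it gives $U\ge\binom{n-1}2-2\gamma_2$ by
Lemma~\ref{lem:bounds}(b). Here $\gamma_2=b+\binom h2$. So $U-(n-4)$ is at least $h^2-2h$ if $n=2h+2$,
where $h\ge2$, and at least $h^2-4h+3$ if $n=2h+1$, where $h\ge3$.
\end{proof}

If $f=2$, then by~\eqref{eq:settled} there are two possibilities for the settled colours.
\begin{itemize}
\item[(T)] One colour is thin, $X=\emptyset$ and $|J|=c-1$.
\item[(P)] No colour is thin, $X$ is one vertex settling two colours, and $|J|=c-2$.
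\end{itemize}

\begin{lemma}\label{lem:f2}
If $f=2$ and $J\ne\emptyset$, then $c\ge c_0$ and $U\ge d^2-C$, where $c_0$ and $C$ are given in
Table~\ref{tab:f2}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lclll@{}}
\toprule
case & $c_0$ & $C$ & $E$ at $b=m+c_0-1$ & $E$ at $b=m+c_0$\\
\midrule
(T), $|J|=1$ & 2 & $4b+m^2+3m-2$ & $3m^2-5m$ & $3m^2-m-2$\\
(T), $|J|\ge2$ & 3 & $5b+2m^2+3m-2$ & $2m^2-2m-3$ & $2m^2+2m-4$\\
(P), $|J|=1$ & 3 & $4b+3m^2+m$ & $m^2+m-3$ & $m^2+5m-3$\\
(P), $|J|\ge2$ & 4 & $5b+4m^2+m$ & $4m-5$ & $8m-4$\\
\bottomrule
\end{tabular}
\caption{The four cases with $f=2$. Here $E:=d^2-d+c_0-C$ and $d=b+m$.}
\label{tab:f2}
\end{table}

\begin{proof}
The bound on $c$ is immediate. Choose $l\in J$ with $a_l$ smallest, and distinct $x,x'\in A_l$. Let
$K$ consist of $X$ and one vertex from each $A_j$ with $j\in J\setminus\{l\}$, so $|K|=r-3$. Let $\cF$
be the family of $r$-sets that contain $K$ and meet $\{x,x'\}$. Then
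$|\cF|=\binom{d+2}3-\binom d3=d^2$.

Let $j\ne l$ be a colour that is not thin, and take $w\in K\cap A_j$. A member of $\cF\cap\cE^j_w$
consists of $K$ and a triple that meets $\{x,x'\}$ and lies in a fixed set of at most $m_j+2$
vertices. There are at most $m_j^2$ such triples. For the colour $l$ we apply
Lemma~\ref{lem:bounds}(b) to $K\cup\{x\}$ and to $K\cup\{x'\}$. With Lemmas~\ref{lem:kernel}(ii)
and~\ref{lem:bounds}(a) this gives
\[
  |\cF\cap\cH_j|\le a_j+m_j^2\le b+m^2,\qquad
  |\cF\cap\cH_l|\le2a_l+m_l(m_l+1)\le2b+m^2+m .
\]

So the settled colours cover at most $2(b+m-1)$ members of $\cF$ in case (T), and at most $2(b+m^2)$
in case (P). The colours in $J$ cover at most $2b+m^2+m$ members if $|J|=1$, and at most $3b+2m^2+m$
if $|J|=2$. The latter bound also holds if $|J|\ge3$. Indeed, then $c\ge4$, $n\ge10$ and $a_l\le n/3$,
so by Lemma~\ref{lem:bounds}(a) and~(c),
\[
  a_l+\sum_{j\in J}a_j\le\frac{4n}3\le3b,\qquad m_l+\sum_{j\in J}m_j^2\le m+2m^2 .
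\]
Adding the two contributions gives the values of $C$.
\end{proof}

\begin{lemma}\label{lem:f3}
If $f\ge3$ and $c\ge3$, then $U\ge\binom{d+f-1}f-2f\gamma_f-1$.
\end{lemma}

\begin{proof}
Let $T$ consist of $X$ and one vertex from each $A_j$, $j\in J$. Then $|T|=r-f$, the set $T$ meets
every kernel, and it lies in $\binom{d+f-1}f$ sets of size $r$. A thin colour covers at most
$2(b+m-1)\le2\gamma_f$ of these. By Lemma~\ref{lem:bounds}(b) and~\eqref{eq:settled}, the settled
colours together cover at most $2(f-1)\gamma_f$.

The ratio $\binom{x+f-1}f/x$ increases with $x\ge1$. So, by Lemma~\ref{lem:bounds}, the colours in $J$
cover at most
\[
  \sum_{j\in J}a_j+\sum_{j\in J}\frac{m_j}m\binom{m+f-1}f\le n+2\binom{m+f-1}f\le2\gamma_f+1 . \qedhere
\]
\end{proof}

\subsection{The arithmetic}\label{sub:arith}

\begin{proposition}\label{prop:arith}
\begin{enumerate}
\item[(i)] If $f=2$ and $J\ne\emptyset$, then $U\ge d-c$.
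\item[(ii)] If $f\ge3$ and $c\ge3$, then $U\ge d-c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:f2} it suffices to show that $E\ge0$ in each row of Table~\ref{tab:f2}.
By~\eqref{eq:parity}, either $b\ge m+c_0$, or $b=m+c_0-1$ and $m\ge2$. For fixed $m$, raising $b$ by
one raises $E$ by at least $2d-5>0$. The fourth column of the table is non-negative for $m\ge2$, and
the fifth for $m\ge1$.

(ii) Put $\Phi_k:=2k\gamma_k+d-2$. By Lemma~\ref{lem:f3} and $c\ge3$, it suffices to prove
\begin{equation}\label{eq:phi}
  \binom{d+k-1}k\ge\Phi_k\qquad\text{for all }k\ge3 .
\end{equation}

\emph{Step 1: $k=3$.} The difference of the two sides is
\[
  \binom{b+m+2}3-7b-m(m+1)(m+2)-m+2 ,
\]
which increases with $b\ge m+2$. At $b=m+2$ it equals $(m^3+9m^2-4m-24)/3$, which is positive for
$m\ge2$. At $b=m+3$ it equals $(m^3+15m^2+17m-27)/3$, which is positive for $m\ge1$.
By~\eqref{eq:parity} this covers all cases.

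\emph{Step 2: from $k$ to $k+1$.} We have $(k+1)\binom{m+k}{k+1}=(m+k)\binom{m+k-1}k$ and
$k+1\le m+k$. Hence $\Phi_{k+1}\le(1+m/k)\Phi_k$. The left side of~\eqref{eq:phi} is multiplied by
$1+(d-1)/(k+1)$, and this is at least $1+m/k$ because $d-1\ge2m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

We show by induction on $c$ that $c$ deficient $r$-graphs leave at least $n-2c$ sets uncovered. Let
$c=1$. For a non-Hamiltonian graph this is Corollary~\ref{cor:ore}. A thin graph has at least
$\binom n2-2(n-2)\ge n-2$ non-edges, since $(n-3)(n-4)\ge0$.

Let $c\ge2$, and suppose first that a vertex $x$ has degree at most $1$ in some $\cH_j$. By
Lemma~\ref{lem:link}, the links of $x$ in the other $c-1$ colours are deficient $c$-graphs on
$n-1\ge2c$ vertices. By induction, at least $(n-1)-2(c-1)=n-2c+1$ of the $r$-sets containing $x$ lie
in none of these colours. At most one of them lies in $\cH_j$, so $U\ge n-2c$.

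Otherwise every $\cH_j$ has minimum degree at least $2$. Replacing each $\cH_j$ that is not thin by a
closure does not increase $U$, and brings us to the setting of Definition~\ref{def:normal}. If $f=1$,
Proposition~\ref{prop:f1} or~\ref{prop:f1two} applies. If $f\ge2$ and $c\ge3$,
Proposition~\ref{prop:arith} applies, since $f=2$ then implies $J\ne\emptyset$. If $f\ge2$ and $c=2$,
then either $J=\emptyset$ and Proposition~\ref{prop:twocol} applies, or $f=2$ and $|J|=1$, and
Proposition~\ref{prop:arith}(i) applies. In every case $U\ge n-2c$. \qed

\begin{thebibliography}{99}

\bibitem{AG} M.~Axenovich and A.~Gy\'arf\'as, \emph{A note on Ramsey numbers for Berge-$G$
hypergraphs}, arXiv:1807.10062.

\bibitem{BGHS} J.-C.~Bermond, A.~Germa, M.-C.~Heydemann and D.~Sotteau, \emph{Hypergraphes
hamiltoniens}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978,
39--43.

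\bibitem{BC76} J.~A.~Bondy and V.~Chv\'atal, \emph{A method in graph theory}, Discrete Math.
\textbf{15} (1976), 111--135.

\bibitem{BK} M.~Buci\'c and A.~Khamseh, \emph{The $(t-1)$-chromatic Ramsey number for paths},
arXiv:2101.00779.

\bibitem{DMST} Z.~DeStefano, H.~Mahon, F.~Simutis and M.~Tait, \emph{Multicolor Ramsey numbers for
Berge cycles}, arXiv:2109.13969.

\bibitem{DGS} P.~Dorbec, S.~Gravier and G.~N.~S\'ark\"ozy, \emph{Monochromatic Hamiltonian $t$-tight
Berge-cycles in hypergraphs}, J. Graph Theory \textbf{59} (2008), 34--44.

\bibitem{GMOV} D.~Gerbner, A.~Methuku, G.~Omidi and M.~Vizer, \emph{Ramsey problems for Berge
hypergraphs}, arXiv:1808.10434.

\bibitem{GG67} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci.
Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

\bibitem{GLSS} A.~Gy\'arf\'as, J.~Lehel, G.~N.~S\'ark\"ozy and R.~H.~Schelp, \emph{Monochromatic
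Hamiltonian Berge-cycles in colored complete uniform hypergraphs}, J. Combin. Theory Ser. B
\textbf{98} (2008), 342--358.

\bibitem{GS11} A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, \emph{The $3$-colour Ramsey number of a
$3$-uniform Berge cycle}, Combin. Probab. Comput. \textbf{20} (2011), 53--71.

\bibitem{GSSa} A.~Gy\'arf\'as, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Long monochromatic Berge
cycles in colored $4$-uniform hypergraphs}, Graphs Combin. \textbf{26} (2010), 71--76.

\bibitem{GSSb} A.~Gy\'arf\'as, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Monochromatic matchings in
the shadow graph of almost complete hypergraphs}, Ann. Comb. \textbf{14} (2010), 245--249.

\bibitem{KS} A.~Khamseh and M.~H.~Safareh, \emph{The $(t-1)$-chromatic Ramsey number of cycles for
three colours}, arXiv:2611.11187.

\bibitem{KLM} A.~Kostochka, R.~Luo and G.~McCourt, \emph{Dirac's Theorem for hamiltonian Berge cycles
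in uniform hypergraphs}, arXiv:2109.12637.

\bibitem{MO} L.~Maherani and G.~R.~Omidi, \emph{Monochromatic Hamiltonian Berge-cycles in colored
hypergraphs}, arXiv:1403.2894.

\bibitem{MS} L.~Maherani and M.~Shahsiah, \emph{On Ramsey numbers of $3$-uniform Berge cycles},
arXiv:2204.12840.

\bibitem{NV} J.~Nie and J.~Verstra\"ete, \emph{Ramsey numbers for non-trivial Berge cycles},
arXiv:2102.03720.

\bibitem{Omi} G.~R.~Omidi, \emph{A proof for a conjecture of Gy\'arf\'as, Lehel, S\'ark\"ozy and
Schelp on Berge-cycles}, arXiv:1404.3385.

\bibitem{Ore61} O.~Ore, \emph{Arc coverings of graphs}, Ann. Mat. Pura Appl. \textbf{55} (1961),
315--321.

\bibitem{Pos76} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14}
(1976), 359--364.

\bibitem{Sal} N.~Salia, \emph{P\'osa-type results for Berge hypergraphs}, arXiv:2111.06710.

\end{thebibliography}

\end{document}
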